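\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\SSy}{\operatorname{SSy}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\conc}{{}^\frown}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title[Standard systems without $Q$-points]{Models of PA: a direct
construction of a standard system without $Q$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem that every countable model of
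Peano arithmetic, in a countable vocabulary, has an elementary extension of
cardinality $\aleph_1$ whose standard system is arithmetically closed and
carries neither a minimal ultrafilter nor a $Q$-point. The standard system
is built directly, by one fusion argument and the pressing down lemma.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The following is Question III of Enayat \cite{En08}; the terms are explained
in \ref{not} and \ref{ultra}.

\begin{question}
Does ZFC prove that some arithmetically closed family of subsets of $\omega$
has no minimal ultrafilter?
\end{question}

Enayat found families with no 2-Ramsey ultrafilter, and Shelah \cite{Sh937}
found Borel families with no suitably definable ultrafilter. The question
itself was answered positively by Shelah \cite{Sh944}, and we know of no other
proof. He forces CH, iterates Laver forcing $\omega_2$ times with countable
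support, and then applies a further forcing which collapses $\aleph_1$ and
must be shown to satisfy the $\aleph_2$-c.c. The outcome is described by a
sentence of $\mathbb L_{\omega_1,\omega}(\mathbf Q)$, and Keisler's
completeness theorem gives a model of it in the original universe.

We prove the full theorem without leaving the universe. Starting from a
countable arithmetically closed family, we adjoin $\omega_1$ functions
$\eta_\alpha$ one at a time, and take unions at limits. No set is added at a
limit stage. For this reason we need no preservation theorem for iterations,
and the pressing down lemma replaces the further forcing and the appeal to
absoluteness.

The plan of the contradiction comes from \cite{Sh944}: a set which is thin
with respect to $\eta_\alpha$ is covered by a thin set that appears together
with $\eta_\alpha$, and among uncountably many of these sets two are almost
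disjoint. Behind it is Miller's proof that Laver's model has no $Q$-points
\cite{Mi80}. Our trees are those of Miller \cite{Mi84}, whose iteration also
yields a model without $Q$-points, and the fusion in Claim \ref{fusion} adapts
the usual proof of the Laver property (\cite{La76}, \cite{Mi84}). Claim
\ref{read} is Cohen forcing in arithmetic, due to Feferman \cite{Fe65};
reading arithmetical formulas continuously on trees is also discussed in
\cite{Sh937}. The final passage from a family of sets to a model is a case of
the theorem of Scott \cite{Sc62} and Knight and Nadel \cite{KN82}; see also
\cite{Wa20}. All of these steps are proved below. What is new is the
observation that the fusion can be done arithmetically, and that a plain
$\omega_1$-chain then suffices.

\begin{notation}\label{not}
1) We identify $n$ with $\{0,\dots,n-1\}$, and ``increasing'' means strictly
increasing. Finite objects are coded by natural numbers, and ``least'' refers
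to the codes. Thus functions, trees, types and sequences of sets can be
regarded as subsets of $\omega$.

\noindent 2) A nonempty $\cA\subseteq\cP(\omega)$ is \emph{arithmetically
closed} if it contains every set definable in $(\bbN,A_1,\dots,A_n)$ for
$A_1,\dots,A_n\in\cA$. Such an $\cA$ contains every sequence of finite objects
in which each term is the least one satisfying a fixed arithmetical condition
on the earlier terms, with parameters from $\cA$. We write $\cA[\eta]$ for the
least arithmetically closed family including $\cA\cup\{\eta\}$.

\noindent 3) $\PA(\tau)$ is Peano arithmetic with induction for all formulas
of the vocabulary $\tau\supseteq\{0,1,+,\times,<\}$. The standard part of a
model $M$ of $\PA(\tau)$ is identified with $\omega$. The \emph{standard
system} $\SSy(M)$ consists of the sets $Y\cap\omega$ with $Y$ definable in $M$
from parameters.

\noindent 4) An ultrafilter on an arithmetically closed $\cA$ means a
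non-principal ultrafilter of this Boolean algebra. Its members are therefore
infinite.
\end{notation}

\begin{definition}\label{ultra}
1) Let $h:\omega\to\omega$ be increasing. A set $B\subseteq\omega$ is
\emph{$(h,k)$-thin} if $|B\cap h(n)|\le(n+1)^k$ for all $n$. It is
\emph{$h$-thin} if this holds for some $k<\omega$.

\noindent 2) An ultrafilter $D$ on an arithmetically closed $\cA$ is
\begin{enumerate}
\item[(a)] \emph{minimal} if every function $\omega\to\omega$ in $\cA$ is
constant or one-to-one on some member of $D$;
\item[(b)] a \emph{$Q$-point} if for every increasing $h\in\cA$, some member
of $D$ has at most one point in each of $[0,h(0)),[h(0),h(1)),\dots$;
\item[(c)] \emph{rapid} if for every increasing $h\in\cA$, some member of $D$
is $(h,1)$-thin.
\end{enumerate}
\end{definition}

\begin{remark}\label{implies}
Minimal ultrafilters are $Q$-points, since the function
$i\mapsto\min\{n:i<h(n)\}$ is constant on no infinite set. Clearly $Q$-points
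are rapid. The definition of $Q$-point in \cite{Sh944} asks instead for a
member $\{n_i:i<\omega\}$ of $D$ with $h(2i)\le n_i<h(2i+1)$. Such a set is
also $(h,1)$-thin, so excluding rapid ultrafilters covers that wording too.
\end{remark}

\begin{definition}
1) A \emph{tree} is a nonempty set $T$ of finite increasing sequences from
$\omega$, closed under initial segments, and $[T]$ is its set of infinite
branches. A node $s$ \emph{splits} in $T$ if $s\conc\langle a\rangle\in T$ for
infinitely many $a$. The tree is \emph{superperfect} if every node extends to
one that splits.

\noindent 2) A set $E\subseteq T$ is \emph{open} if it is closed under
extension within $T$, and \emph{dense} if every node of $T$ has an extension
in $E$. A branch \emph{meets} $E$ if one of its initial segments is in $E$.

\noindent 3) An \emph{$\cA$-operator} is a map $F(x)=\{i:\varphi(x,i)\}$,
defined on the increasing functions $x$, where $\varphi$ is an arithmetical
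formula with parameters from $\cA$. So the members of $\cA[\eta]$ are the sets
$F(\eta)$ with $F$ an $\cA$-operator. If $\cA$ is countable, there are only
countably many $\cA$-operators.
\end{definition}

\begin{claim}\label{read}
Let $\cA$ be arithmetically closed, $T\in\cA$ a tree, and $\varphi(x,\bar i)$
an arithmetical formula with parameters from $\cA$. Then $\cA$ contains a
sequence $\langle E_n:n<\omega\rangle$ of dense open subsets of $T$ and a
sequence $\langle W_{\bar i}\rangle_{\bar i}$ of open subsets of $T$ such
that, whenever $x\in[T]$ meets every $E_n$, we have for all $\bar i$
\[
\varphi(x,\bar i)\iff x\text{ meets }W_{\bar i}.
\]
\end{claim}

\begin{proof}
We use induction on $\varphi$, written with $\vee,\exists,\neg$ and with $x$
occurring only in atomic formulas $x(i)=j$. For such a formula take the set of
$t\in T$ with $t(i)=j$, and for other atomic formulas take $T$ or $\emptyset$;
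here $E_n=T$. For $\vee$ and $\exists$, take the corresponding unions of the
open sets, and keep all the dense sets already chosen. For $\neg\varphi$, let
$W'_{\bar i}$ be the set of nodes of $T$ with no extension in $W_{\bar i}$,
and add the dense open sets $W_{\bar i}\cup W'_{\bar i}$ to the list. A branch
that meets this union meets exactly one of its two parts. Each of the finitely
many steps is an arithmetical definition.
\end{proof}

The next claim contains all the combinatorics of the proof.

\begin{claim}\label{fusion}
Let $\cA$ be arithmetically closed, $T\in\cA$ a superperfect tree, $F$ an
$\cA$-operator, $h\in\cA$ increasing and $k<\omega$. There is a superperfect
tree $S\subseteq T$ in $\cA$ such that:
\begin{enumerate}
\item[(a)] if $F(x)$ is $(h,k)$-thin for every $x$, then some $(h,k+1)$-thin
$C\in\cA$ includes $F(x)$ for every $x\in[S]$;
\item[(b)] if $F(x)$ is $(x,k)$-thin for every $x$, then $F(x)\cap F(y)$ is
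finite for any distinct $x,y\in[S]$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply Claim \ref{read} to the formula ``$F(x)\cap l=v$'', where $v$ ranges
over finite sets, to get $E_n$ and $W_{l,v}$. We may assume
$E_0\supseteq E_1\supseteq\cdots$. Call $x\in[T]$ \emph{generic} if it meets
every $E_n$. Every node of $T$ lies on a generic branch. First,
\begin{enumerate}
\item[$(*)_1$] there is a sequence $\langle B(s):s\text{ splits in }T\rangle$
in $\cA$ such that, for each $s$ and $l$, there are infinitely many $a$ for
which some generic $x$ through $s\conc\langle a\rangle$ has
$F(x)\cap l=B(s)\cap l$.
\end{enumerate}
[Why? Call $(l,v)$ \emph{frequent} at $s$ if, for infinitely many $a$, some
generic $x$ through $s\conc\langle a\rangle$ has $F(x)\cap l=v$. Such an $x$
exists if and only if $s\conc\langle a\rangle$ has an extension in $W_{l,v}$,
so being frequent is an arithmetical condition. The pair $(0,\emptyset)$ is
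frequent. If $(l,v)$ is frequent, then so is $(l+1,v)$ or $(l+1,v\cup\{l\})$.
Define $B(s)\cap l$ by recursion on $l$, taking the first alternative whenever
it is frequent.]

\smallskip
For $j>0$ let $p(j)<j$ be the exponent of $2$ in $j$. We think of $p(j)$ as the
parent of $j$; every number then has infinitely many children. We choose
numbers $l_j$ and splitting nodes $s_j$ of $T$, writing $B_j=B(s_j)$. Let
$l_0=0$ and let $s_0$ be any splitting node. For $j>0$ take the least pair
$(l_j,s_j)$ such that
\begin{enumerate}
\item[(i)] $l_j>\max(l_{j-1},h(j))$, and $B_{j-1}\subseteq l_j$ if $B_{j-1}$ is
finite;
\item[(ii)] $s_j$ extends $s_{p(j)}\conc\langle a\rangle$ for some $a$ larger
than all entries of $s_0,\dots,s_{j-1}$;
\item[(iii)] $s_j\in E_j\cap W_{l_j,\,B_{p(j)}\cap l_j}$.
\end{enumerate}
Such a pair exists: fix $l_j$ as in (i), use $(*)_1$ to find a generic branch
with a suitable $a$, and extend a long initial segment of it to a splitting
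node. Let $S$ consist of all initial segments of the $s_j$, and put
$C_j=B_j\setminus l_j$. The conditions are arithmetical, so $S$ and
$\langle C_j:j<\omega\rangle$ belong to $\cA$.

By (ii), the nodes $s_j$ with $p(j)=i$ extend distinct immediate successors of
$s_i$. Hence $S$ is superperfect, and each $x\in[S]$ is $\bigcup_n s_{j_n}$ for
a unique \emph{path} $0=j_0<j_1<\cdots$ with $p(j_{n+1})=j_n$. We have
\begin{enumerate}
\item[$(*)_2$] if $x\in[S]$ has path $\langle j_n:n<\omega\rangle$, then
$F(x)\subseteq\bigcup_n C_{j_n}$.
\end{enumerate}
[Why? By (iii), $x$ is generic, and so
$F(x)\cap l_{j_{n+1}}=B_{j_n}\cap l_{j_{n+1}}$ for every $n$. Thus
$F(x)\cap[l_{j_n},l_{j_{n+1}})\subseteq C_{j_n}$, and these intervals cover
$\omega$.]

\smallskip
Assume the hypothesis of (a). By $(*)_1$, each $B_j$ is $(h,k)$-thin. Put
$C=\bigcup_jC_j\in\cA$. By (i), only $C_0,\dots,C_n$ can meet $h(n)$, so
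$|C\cap h(n)|\le(n+1)^{k+1}$. By $(*)_2$, $C$ is as required.

Assume the hypothesis of (b), and let $s_j$ have length $n$. Given $l$,
$(*)_1$ provides $x$ with $x(n)\ge l$ and $F(x)\cap l=B_j\cap l$. Then
\[
|B_j\cap l|\le|F(x)\cap x(n)|\le(n+1)^k .
\]
So every $B_j$ is finite, and $C_j\subseteq[l_j,l_{j+1})$ by (i). Thus the
$C_j$ are finite and pairwise disjoint. The paths of two distinct branches
$x,y$ have only finitely many terms in common, so $F(x)\cap F(y)$ is finite by
$(*)_2$.
\end{proof}

\section{A standard system with no rapid ultrafilter}

\begin{theorem}[Shelah \cite{Sh944}]\label{main}
Let $\tau$ be countable and let $\bbN_*$ be a countable model of $\PA(\tau)$,
for example an expansion of $\bbN$ to $\tau$. Then some model $M$ satisfies:
\begin{enumerate}
\item[(a)] $\bbN_*\prec M$;
\item[(b)] $M$ has cardinality $\aleph_1$;
\item[(c)] $\SSy(M)$ carries no minimal ultrafilter;
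\item[(d)] $\SSy(M)$ carries no $Q$-point, and in fact no rapid ultrafilter;
\item[(e)] $\SSy(M)$ is arithmetically closed.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that every element of $\bbN_*$ is named by a constant, as adding
constants does not change standard systems. Regard $\tau$ as part of a fixed
computable vocabulary, and let $\Gamma$ be the complete theory of $\bbN_*$. The
set of $\tau$-formulas is then computable from $\Gamma$.

\stage{A} One step. Let $\cB$ be countable and arithmetically closed. We find
an increasing function $\eta\notin\cB$ such that:
\begin{enumerate}
\item[$\boxplus_1$] for increasing $h\in\cB$, every $h$-thin member of
$\cB[\eta]$ is included in an $h$-thin member of $\cB$;
\item[$\boxplus_2$] for every $\eta$-thin $B\in\cB[\eta]$ there are a
$\cB$-operator $F$ and a tree $S\in\cB$ such that $\eta\in[S]$, $B=F(\eta)$,
and $F(x)\cap F(y)$ is finite for any distinct $x,y\in[S]$.
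\end{enumerate}
List as $\langle(F_n,h_n,k_n):n<\omega\rangle$ all triples consisting of a
$\cB$-operator, an increasing function in $\cB$ and a natural number. Let $T_0$
be the tree of all finite increasing sequences. Given a superperfect
$T_n\in\cB$, apply Claim \ref{fusion} to it and the $n$-th triple to get
$S_n\subseteq T_n$. Pick $t_n\in S_n$ of length greater than $n$ which is not
an initial segment of $h_n$. Let $T_{n+1}$ consist of the nodes of $S_n$
comparable with $t_n$. Then $\eta=\bigcup_nt_n$ is a branch of every $S_n$. It
differs from every $h_n$, so $\eta\notin\cB$.

For $\boxplus_1$, let $B=F(\eta)$ be $(h,k)$-thin. Redefine $F(x)$ to be
$\emptyset$ whenever it is not $(h,k)$-thin. The new $F$ is still a
$\cB$-operator with $F(\eta)=B$, and the triple $(F,h,k)$ is on our list. So
\ref{fusion}(a) applies. For $\boxplus_2$, let $B=F(\eta)$ be $(\eta,k)$-thin.
Redefine $F(x)$ to be $\emptyset$ whenever it is not $(x,k)$-thin, and use
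\ref{fusion}(b) for the triple $(F,\mathrm{id},k)$.

\stage{B} The chain. Let $\cA_0$ be the family of sets arithmetical in
$\Gamma$. For $\alpha<\omega_1$ let $\cA_{\alpha+1}=\cA_\alpha[\eta_\alpha]$,
where $\eta_\alpha$ is given by Stage A for $\cB=\cA_\alpha$. Take unions at
limits. Each $\cA_\alpha$ with $\alpha<\omega_1$ is countable and
arithmetically closed, and the $\eta_\alpha$ are distinct. So
$\cA=\bigcup_{\alpha<\omega_1}\cA_\alpha$ is arithmetically closed and has
cardinality $\aleph_1$. Moreover,
\begin{enumerate}
\item[$\boxplus_3$] every $\eta_\alpha$-thin $B\in\cA$ is included in an
$\eta_\alpha$-thin member of $\cA_{\alpha+1}$.
\end{enumerate}
[Why? Let $\beta\ge\alpha+1$ be least such that $\cA_\beta$ contains an
$\eta_\alpha$-thin superset of $B$. It is not a limit, since we took unions.
It is not $\gamma+1$ with $\gamma\ge\alpha+1$, by $\boxplus_1$ for $\cA_\gamma$
and $h=\eta_\alpha$. So $\beta=\alpha+1$.]

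\stage{C} Pressing down. Suppose that $D$ is a rapid ultrafilter on $\cA$. For
each $\alpha<\omega_1$ it has an $\eta_\alpha$-thin member $B_\alpha$, and by
$\boxplus_3$ we may take $B_\alpha\in\cA_{\alpha+1}$. Let $(F_\alpha,S_\alpha)$
be given for $B_\alpha$ by $\boxplus_2$.

This pair is defined from finitely many members of $\cA_\alpha$. When $\alpha$
is a limit, these all lie in $\cA_{g(\alpha)}$ for some $g(\alpha)<\alpha$. By
the pressing down lemma, $g$ has a constant value $\gamma$ on an uncountable
set. Only countably many pairs are defined from members of $\cA_\gamma$, so
there are $\alpha\ne\beta$ with the same pair $(F,S)$. Now $\eta_\alpha$ and
$\eta_\beta$ are distinct branches of $S$, and therefore
\[
B_\alpha\cap B_\beta=F(\eta_\alpha)\cap F(\eta_\beta)
\]
is a finite member of $D$, a contradiction. By Remark \ref{implies}, $\cA$
carries no $Q$-point and no minimal ultrafilter either.

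\stage{D} The model. It remains to find $M\succ\bbN_*$ of cardinality
$\aleph_1$ with $\SSy(M)=\cA$. Call $N\succ\bbN_*$ \emph{good} if the complete
type of each finite tuple from $N$ belongs to $\cA$. Then
$\SSy(N)\subseteq\cA$, because the standard part of a set definable from
$\bar a$ is computable from the type of $\bar a$. The model $\bbN_*$ is good
since $\Gamma\in\cA$, and unions of elementary chains of good models are good.
Further,
\begin{enumerate}
\item[$\boxplus_4$] if $N$ is countable and good and $X\in\cA$, then some
countable good $N'\succ N$ has $X\in\SSy(N')$.
\end{enumerate}
[Why? Every consistent set of formulas in finitely many variables which
belongs to $\cA$ has a completion in $\cA$, since Lindenbaum's construction is
arithmetical. List $N$ as $\langle a_n:n<\omega\rangle$, and let
$q_n(y_0,\dots,y_{n-1})\in\cA$ be the type of $(a_0,\dots,a_{n-1})$, so
$q_0=\Gamma$. We choose an increasing sequence of complete types
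$r_n(z,y_0,\dots,y_{n-1})\supseteq q_n$, each in $\cA$. Let $r_0$ be a
completion of $\Gamma$ together with the formulas saying, for each $i<\omega$,
that the $i$-th prime divides $z$ if $i\in X$, and does not if $i\notin X$.
Given $r_n$, the set $r_n\cup q_{n+1}$ is consistent, because
$\exists z\,\theta\in q_n$ for each $\theta\in r_n$. Let $r_{n+1}\in\cA$ be a
completion of it.

In some elementary extension of $N$, an element $b$ realizes
$\bigcup_nr_n(z,a_0,\dots,a_{n-1})$. As $\PA(\tau)$ has definable Skolem
functions, the definable closure $N'$ of $N\cup\{b\}$ is a countable elementary
extension of $N$. Each tuple from $N'$ is definable from some
$(b,a_0,\dots,a_{n-1})$, so its type is computable from $r_n$. Thus $N'$ is
good, and $b$ witnesses $X\in\SSy(N')$.]

\smallskip
List $\cA$ as $\langle X_\xi:\xi<\omega_1\rangle$. By $\boxplus_4$ there is a
continuous elementary chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable
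good models with $N_0=\bbN_*$ and $X_\xi\in\SSy(N_{\xi+1})$. Its union $M$ has
$\SSy(M)=\cA$. It has at most $\aleph_1$ elements, and it is uncountable
because $\cA$ is. So $M$ satisfies (a)--(e).
\end{proof}

\begin{remark}
1) Stages B and C show more than was used. Whenever $B_\alpha\in\cA$ is
$\eta_\alpha$-thin for each $\alpha<\omega_1$, uncountably many of the
$B_\alpha$ have pairwise finite intersections.

\noindent 2) Any countable arithmetically closed family containing $\Gamma$ can
serve as $\cA_0$. Hence $\SSy(M)$ can be made to include any prescribed
countable family of sets.
\end{remark}

\end{document}
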